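# A short proof that complex cobordism classes have quasitoric representatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Buchstaber, Panov and Ray that every complex cobordism class of dimension greater than 2 contains an omnioriented quasitoric manifold. One triangular relation shows that quasitoric manifolds generate the coefficients of the formal group law. One system of quadrics produces both a connected representative of a sum and the cobordism to it. The proof uses no characteristic numbers, no number theory and no gluing.

## 1. Introduction

A *quasitoric manifold* (a "toric manifold" in [DJ] and [BR2]) is a closed $2n$-manifold with a locally standard action of the torus $T^n$ whose orbit space is a simple polytope. An *omniorientation* orients the manifold and the normal bundles of the submanifolds lying over the facets. It induces a stably complex structure, recalled in §2. The complex cobordism ring $\Omega^U_*$ vanishes in odd degrees, so Theorem 6.11 of [BR2] reads as follows.

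**Theorem.** *For $n\ge2$, every class in $\Omega^U_{2n}$ contains a quasitoric manifold, necessarily connected, whose stably complex structure is induced by an omniorientation and is therefore compatible with the torus action.*

### Previous proofs

The known proofs have two steps.

*Generators.* Buchstaber and Ray [BR1] found toric varieties that generate $\Omega^U_*$. Lü and Panov [LP, §3] found a simpler family $L(i,j)$. They compute its characteristic numbers $s_n$ from the cohomology rings and take second differences to obtain binomial coefficients. They then determine the greatest common divisor of these coefficients and apply the Milnor–Novikov criterion for polynomial generators.

*Sums.* In [BR2], two polytopes are glued after projective transformations. The structure induced over the resulting polytope is then compared with the connected sum of the given stably complex structures. Buchstaber, Panov and Ray [BPR, §5] corrected an orientation problem in this step by inserting a null-cobordant summand $(S^2)^n$. See also [BP, §9.1].

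The simplest previous proof that I know combines [LP] with [BPR]. Refinements in other directions [W, SU, So1] also proceed by computing $s_n$.

### What is new

The theorem is known. The contribution here is a simpler argument for each step.

1. **Generators (§3).** On $L(i,j)$, one invariant divisor is the difference of two others. In cobordism this gives a triangular relation, with diagonal entries $\pm1$, among the coefficients of formal subtraction. It replaces the cohomology calculation, the binomial arithmetic and the Milnor–Novikov criterion.

2. **Sums (§4).** We write the equations of two quasitoric manifolds with $n$ variables in common, and change their right-hand sides from $1,1$ to $t,1-t$. After truncation, this is a cobordism from their disjoint union to a third quasitoric manifold. It replaces the connected sum of polytopes and the gluing of stably complex structures.

Several ideas are borrowed. The description by quadrics and the use of a null-cobordant summand to adjust signs come from [BPR]. The manifolds in §3 are those of [LP]. Pairing a formal group law with a fundamental class is modelled on Buchstaber's formula for Milnor hypersurfaces [B]. Other explicit cobordisms with quasitoric boundary appear in [Sa, So2].

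### What is assumed

We use the basic formalism of complex cobordism $U^*$; see [Q]. A complex line bundle $\xi$ over $X$ has an Euler class $e(\xi)\in U^2(X)$. These classes satisfy $e(\xi\otimes\eta)=F(e(\xi),e(\eta))$ for a formal group law $F$ over $\Omega^U_*$.

A closed stably complex manifold $X$ has an $\Omega^U_*$-linear evaluation map $\langle\,\cdot\,,X\rangle\colon U^*(X)\to\Omega^U_*$, with $\langle1,X\rangle=[X]$. If a section of $\xi$ vanishes transversally along $X'$, possibly empty, then

$$\langle e(\xi)\,c,\;X\rangle=\langle c|_{X'},\;X'\rangle. \tag{1}$$

The only structural fact about $\Omega^U_*$ that we need is the following.

**Quillen's generation theorem** [Q, §5]. *The coefficients of $F$ generate the ring $\Omega^U_*$.*

This takes the place of the Milnor–Novikov theorem in the earlier proofs. It makes no reference to toric manifolds, and Quillen proves it directly with power operations, independently of the Milnor–Novikov theorem.

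## 2. Quasitoric manifolds as quotients of quadrics

This section recalls the standard construction and proves the properties we use.

A *quadric* on $\mathbb C^m$ will mean a function $c_0+\sum c_k|z_k|^2$ with real coefficients. Let $m=n+r$ with $r\ge1$. A *model* consists of $r$ quadrics $f=(f_1,\dots,f_r)$ and a diagonal action of an $r$-torus $K$ on $\mathbb C^m$, such that:

- $0$ is a regular value of $f$;
- $Z=f^{-1}(0)$ is compact and nonempty;
- $K$ acts freely on $Z$.

We also call the closed $2n$-manifold $M=Z/K$ a model. The $n$-torus $T^m/K$ acts on it. The map $z\mapsto(|z_1|^2,\dots,|z_m|^2)$ identifies the orbit space with a polytope $P$, cut out of $\mathbb R^m_{\ge0}$ by $r$ affine equations.

**Normal form.** Regularity says that, at each point of $P$, the columns of the coefficient matrix belonging to the nonzero coordinates have rank $r$. At a vertex these columns are also independent, so exactly $n$ coordinates vanish.

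Fix a vertex. Rename its vanishing coordinates $z\in\mathbb C^n$ and the others $w\in\mathbb C^r$. By freeness, the action on $w$ identifies $K$ with $T^r$. After solving for the $|w_i|^2$ and rescaling the $w_i$, the model becomes

$$|w_i|^2+a_i(z)=1\quad(1\le i\le r),\qquad g\cdot(z,w)=(\alpha(g)z,\;gw). \tag{2}$$

Here the $a_i$ are quadrics without constant term, and $\alpha\colon T^r\to T^n$ is a homomorphism.

Where all $w_i\ne0$, each $K$-orbit has a unique point with all $w_i>0$. This gives a chart $\{z:\text{all }a_i(z)<1\}\subset\mathbb C^n$ on which the torus acts in the standard way. These charts, one for each vertex, cover $M$. Hence $P$ is simple and $M$ is a quasitoric manifold over $P$. It is connected because $P$ and the orbits are connected.

**The stably complex structure.** The $k$th coordinate of $\mathbb C^m$ is a section of a line bundle $\rho_k=(Z\times\mathbb C)/K$ over $M$. Write $\mathfrak k$ for the Lie algebra of $K$. There is an isomorphism

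$$TM\oplus\mathfrak k\oplus\mathbb R^r\;\cong\;(Z\times\mathbb C^m)/K=\rho_1\oplus\dots\oplus\rho_m. \tag{3}$$

It lifts $TM$ to $TZ$, maps $\mathfrak k$ by the infinitesimal action, and maps $\mathbb R^r$ by a right inverse of $df$. The $K$-invariant choices form a convex set, so (3) is unique up to homotopy. Choosing orthogonal complements makes it $T^m$-equivariant.

An orientation of $M$ orients the vector space $\mathfrak k\oplus\mathbb R^r$, and so turns (3) into an invariant stably complex structure. The oppositely oriented model $-M$ has class $-[M]$.

**Lemma 1.** *Let $M$ be a model of positive dimension.*

(a) *Each coordinate is transverse to zero as a section of $\rho_k$. Its zero set, if nonempty, is a model, and the stably complex structure it inherits from $M$ is its own structure (3).*

(b) *A coordinate that vanishes nowhere on $Z$ can be deleted, together with one equation and one circle of $K$, without changing the stably complex manifold $M$.*

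*Proof.* (a) Where the $k$th coordinate vanishes, the $k$th coordinate line is killed by $df$ and is orthogonal to the $K$-orbit. This gives transversality, and shows that $f$ remains regular on the coordinate hyperplane. It also shows that (3) restricts to the direct sum of (3) for the zero set and the identity of $\rho_k$.

(b) In the form (2), the coordinate is one of the $w_i$, say $w_r$. The inequality $a_r\le1$ is strict on $P$, so by convexity it is redundant. Deleting $w_r$, the last equation and the last circle therefore gives a model $Z'/T^{r-1}$. Identifying $Z'$ with $Z\cap\{w_r>0\}$ identifies this model with $M$ and trivialises $\rho_m$.

In (3) for $Z$, the summand of the last equation can be sent to the real $w_r$-axis. Modulo this axis, the summands belonging to $Z'$ are mapped as in (3) for $Z'$. The summand of the last circle goes to the imaginary $w_r$-axis modulo $\mathbb C^{m-1}$. So the isomorphism is block triangular. Shrinking its off-diagonal blocks to zero deforms it to a stabilisation of (3) for $Z'$. ∎

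Once all nowhere-vanishing coordinates are deleted, the coordinates correspond to the facets of $P$, and the $\rho_k$ orient the normal bundles of the submanifolds over the facets. Then (3) is the structure induced by this omniorientation, as defined in [BR2, §3] and made precise in [BPR, §4]. (In [BR2] the orientation of $M$ is read off from that of $T^n$. Both orientations occur, by the choice of isomorphism $T^m/K\cong T^n$.)

Let $Q_n\subset\Omega^U_{2n}$ be the set of classes of oriented $2n$-dimensional models. **It suffices to prove that $Q_n=\Omega^U_{2n}$ for $n\ge2$.**

## 3. Models generate the cobordism ring

Let $R\subset\Omega^U_*$ be the additive span of all the $Q_n$. A point is a model. A product of models is a model, and (3) for the product is the direct sum of the isomorphisms for the factors. Hence $R$ is a subring.

**Proposition 2.** $R=\Omega^U_*$.

*Proof.* Let $D(u,v)=\sum d_{kl}u^kv^l$ be the formal difference $v-_Fu$, so that
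$$e(\xi^{-1}\otimes\eta)=D(e(\xi),e(\eta)).$$
We have $F(u,v)=D(D(u,0),v)$. By Quillen's theorem it is therefore enough to show that every $d_{ij}$ lies in $R$.

Fix $i,j\ge0$. Let $X$ be the model given by $\|x\|^2=\|y\|^2=1$ in $\mathbb C^{i+1}\times\mathbb C^{j+1}$, with the free $T^2$-action

$$(g,h)\cdot(x,y)=(gx_0,\dots,gx_i,\;\;g^{-1}h\,y_0,\;\;hy_1,\dots,hy_j).$$

Give $X$ either orientation. Let $\xi$ and $\eta$ be the line bundles of the characters $g$ and $h$, and put $u=e(\xi)$, $v=e(\eta)$. Then $x_0,\dots,x_i$ are sections of $\xi$, the coordinates $y_1,\dots,y_j$ are sections of $\eta$, and $y_0$ is a section of $\xi^{-1}\otimes\eta$.

We evaluate $c_{kl}=\langle u^kv^l,X\rangle$ one factor at a time, using (1) and Lemma 1(a). For each factor $u$, set one more $x$-coordinate to zero. For each factor $v$, set one more of $y_1,\dots,y_j$ to zero. Once these all vanish, $y_0$ is nowhere zero, so $\xi\cong\eta$, and we use $x$-coordinates for any remaining factors $v$.

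The process ends with a model unless all $i+1$ of the $x$-coordinates are used, in which case it reaches the empty set. For $(k,l)=(i,j)$ it ends with a point. Thus

$$c_{kl}\in R,\qquad c_{ij}=\pm1,\qquad c_{kl}=0\ \text{ if }k>i\text{ or }k+l>i+j.$$

Now apply (1) and Lemma 1(a) to the section $y_0$:

$$\sum_{k\le i,\;\;k+l\le i+j}d_{kl}\,c_{kl}\;=\;\langle D(u,v),X\rangle\;=\;[\{y_0=0\}]\;\in\;R.$$

One term on the left is $\pm d_{ij}$. In every other term, $(k,l)$ precedes $(i,j)$ in lexicographic order. Induction in that order gives $d_{ij}\in R$. ∎

## 4. Sums of models

The fixed points of a $2n$-dimensional model are the points where $n$ coordinates vanish. In an oriented model, a fixed point has *sign* $+1$ if the chart $z$ from (2) centred at it preserves orientation, and sign $-1$ otherwise.

**Lemma 3.** *Let $M$ and $N$ be oriented models of dimension $2n>0$, with fixed points $p\in M$ and $q\in N$ of opposite signs. Then there is an oriented model $L$ with $[L]=[M]+[N]$. The fixed points of $M\sqcup N$ other than $p$ and $q$ give distinct fixed points of $L$, with the same signs.*

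*Proof.* Put $M$ in the form (2) at $p$, with data $a_1,\dots,a_r,\alpha$ and zero set $Z_M$. Put $N$ in the form (2) at $q$, with data $b_1,\dots,b_s,\beta$. On $\mathbb C^n\times\mathbb C^r\times\mathbb C^s$ consider

$$|w_i|^2+a_i(z)=t\quad(1\le i\le r),\qquad |w'_j|^2+b_j(z)=1-t\quad(1\le j\le s). \tag{4}$$

We read the very first equation as the definition of a quadric $t$, so (4) consists of $r+s-1$ quadric equations. They are preserved by the action of $G=T^r\times T^s$ given by
$$(g,h)\cdot(z,w,w')=(\alpha(g)\beta(h)z,\;gw,\;hw').$$

Choose $\varepsilon>0$, and then $0<\delta<\frac12$, such that

$$\|z\|^2\le\varepsilon\ \Longrightarrow\ \text{all }a_i(z)<\tfrac12\text{ and all }b_j(z)<\tfrac12, \tag{5}$$

$$\text{all }a_i(z)\le\delta,\text{ or all }b_j(z)\le\delta\ \Longrightarrow\ \|z\|^2<\varepsilon. \tag{6}$$

The first choice is possible by continuity. The second is possible by scaling, since the sets $\{\text{all }a_i\le1\}$ and $\{\text{all }b_j\le1\}$ are bounded. Let $W$ be the compact set of solutions of (4) with

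$$\delta\le t\le1-\delta,\qquad\|z\|^2\le\varepsilon. \tag{7}$$

We show that $Y=W/G$ is the required cobordism.

*Smoothness.* Consider a point of $W$ with $t\le\frac12$; the case $t\ge\frac12$ is symmetric. Then $(z,w)/\sqrt t\in Z_M$, and every $w'_j$ is nonzero by (5). If $(g,h)$ fixes the point, then $h=1$, and hence $g=1$. So $G$ acts freely.

The same two facts show that the $r+s$ left-hand sides in (4) have independent differentials. Thus (4) is regular, and $t$ is a submersion on its solution set.

Through the point runs a *ray* of solutions: vary $t$, keeping $(z,w)/\sqrt t$ and the arguments of the $w'_j$ fixed. Along it, $\|z\|^2$ is proportional to $t$. So $\|z\|^2$ is also a submersion on the solution set wherever $z\ne0$.

*The boundary.* By (6), a solution of (4) that satisfies one of
$$t=\delta,\qquad t=1-\delta,\qquad\|z\|^2=\varepsilon$$
satisfies the other two inequalities in (7) strictly. Hence $Y$ is a compact $(2n+1)$-manifold whose boundary has three disjoint parts, each defined by adding one quadric equation to (4).

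The construction (3), applied to (4), makes $Y$ stably complex. On each boundary part it restricts to that part's own structure (3), since the added equation accounts for the normal line of the boundary.

On the part $t=\delta$, the pair $(z,w)$ ranges over all of $\sqrt\delta\,Z_M$ and no $w'_j$ vanishes, by (6) and (5). By Lemma 1(b), this part is $M$ up to orientation. Likewise the part $t=1-\delta$ is $N$ up to orientation. The part $\|z\|^2=\varepsilon$ is nonempty, as one sees by taking $t=\frac12$. So it is a model $L$. Orient $Y$ and $L$ so that

$$\partial Y=(-M)\sqcup(\pm N)\sqcup L.$$

*Signs.* Suppose that an arc in $Y$ joins two boundary points, meets the boundary transversally, and has the same $n$ coordinates vanishing along it. As in Lemma 1(a), these coordinates identify its normal bundle with a sum of $n$ complex line bundles. The arc points inwards at one end and outwards at the other. So its ends are fixed points of opposite signs in $\partial Y$.

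The arc $z=0$ joins $p$ to $q$. These points have opposite signs in $M\sqcup N$, so the second boundary part must be $-N$. Therefore $[L]=[M]+[N]$.

At any other fixed point of $M$, some $w_i$ vanishes, so $a_i(z)=t$ along its ray. By (5), the ray reaches $\|z\|^2=\varepsilon$ before $t$ reaches $\frac12$. Its endpoint is a fixed point of $L$. Its sign is opposite to that of the starting point in $-M$, and so equals that of the starting point in $M$. The same holds for $N$. The endpoints are distinct because they have different sets of vanishing coordinates. ∎

**Proposition 4.** *For $n\ge2$, the set $Q_n$ is closed under addition.*

*Proof.* Let $M$ and $N$ be oriented $2n$-dimensional models. An $n$-polytope has at least $n+1$ vertices, so $M$ has at least three fixed points. Apply Lemma 3 to $M$ and $-M$, at the same fixed point of each. This gives a model $O$ with $[O]=0$ and at least two fixed points of each sign.

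We can therefore apply Lemma 3 to $M$ and $O$. The result $M'$ has class $[M]$ and still has fixed points of both signs. So Lemma 3 applies to $M'$ and $N$, and gives a model with class $[M]+[N]$. ∎

**Proof of the Theorem.** Let $n\ge2$. The set $Q_n$ is nonempty, since it contains the class of the model $X$ of §3 with $i+j=n$. It is closed under negation, and under addition by Proposition 4. It is therefore a subgroup, so it equals the degree $2n$ part of $R$. By Proposition 2, this is $\Omega^U_{2n}$. ∎

## References

[B] V. M. Buchstaber, *The Chern–Dold character in cobordisms. I*, Mat. Sbornik 83 (1970), 575–595.

[BP] V. M. Buchstaber and T. E. Panov, *Toric Topology*, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

[BPR] V. M. Buchstaber, T. E. Panov and N. Ray, *Spaces of polytopes and cobordism of quasitoric manifolds*, Moscow Math. J. 7 (2007), 219–242.

[BR1] V. M. Buchstaber and N. Ray, *Toric manifolds and complex cobordisms*, Russian Math. Surveys 53 (1998), 371–373.

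[BR2] V. M. Buchstaber and N. Ray, *Tangential structures on toric manifolds, and connected sums of polytopes*, Internat. Math. Res. Notices 2001, no. 4, 193–219; arXiv:math/0010025.

[DJ] M. W. Davis and T. Januszkiewicz, *Convex polytopes, Coxeter orbifolds and torus actions*, Duke Math. J. 62 (1991), 417–451.

[LP] Z. Lü and T. Panov, *On toric generators in the unitary and special unitary bordism rings*, Algebr. Geom. Topol. 16 (2016), 2865–2893.

[Q] D. Quillen, *Elementary proofs of some results of cobordism theory using Steenrod operations*, Adv. Math. 7 (1971), 29–56.

[Sa] S. Sarkar, *Complex cobordism of quasitoric orbifolds*, arXiv:1406.1914.

[So1] G. Solomadin, *Quasitoric totally normally split representatives in unitary cobordism ring*, arXiv:1704.07403.

[So2] G. Solomadin, *The explicit geometric constructions of bordism of Milnor hypersurface $H_{1,n}$ and $\mathbb CP^1\times\mathbb CP^{n-1}$*, arXiv:1807.03742.

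[SU] G. Solomadin and Yu. Ustinovskiy, *Projective toric generators in the unitary cobordism ring*, arXiv:1602.02448.

[W] A. Wilfong, *Toric polynomial generators of complex cobordism*, Algebr. Geom. Topol. 16 (2016), 1473–1491.
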